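# Multi-Field Kähler Moduli Inflation with Axions: Classical and Stochastic Solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the slow-roll dynamics of Kähler moduli inflation with the axions left free, to leading order in the inverse size of the light cycles. For any number of light complex moduli, and with a small string loop correction, we obtain the number of e-foldings, the transfer to the curvature perturbation, the final spectral index and $f_{NL}$ in closed form. For one complex modulus without loops we also solve the two-field stochastic problem exactly. In that model $n_s\le 1-2/N_*$ on every slow-roll trajectory, and long inflation drives the axion to its minimum. A loop correction halts this relaxation. The tilt then has a calculable distribution, whose median can be $n_s\simeq0.974$.

## 1 Introduction

In large volume compactifications of type IIB string theory [1], the moduli of the blow-up cycles have exponentially flat potentials and can drive inflation [2]. Berglund and Ren [3] evolved several such moduli together with the heavy fields (see also [4]). They found numerically that the heavy fields stay frozen and that $n_s\simeq0.96$ at Hubble exit. With more than one light field this is not yet a prediction, since isocurvature modes go on feeding the curvature perturbation, and the transfer functions were left undetermined. The axions were placed at their minima, as in later studies with two light moduli [5, 6].

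Each axion, however, is as light as its partner. Bond, Kofman, Prokushkin and Vaudrevange [7] showed that freeing it gives an ensemble of curved "roulette" trajectories, many of which emerge from a regime of quantum diffusion. Numerical studies of individual trajectories [8, 9] found that the isocurvature mode can supply most of the final power. String loops add a power-law term to the potential [10], whose effect on inflation has been analysed for a single real field [11]. These issues now matter observationally, since the combination of ACT, Planck and DESI data gives $n_s=0.9743\pm0.0034$ [12].

We observe that on the plateau the potential is the real part of a holomorphic function. This leads to three results.

1. The classical flow is solvable, with axions and a small loop term. It gives the transfer functions and the final observables for any number of light complex moduli.
2. The stochastic flow of one complex modulus without loops is a planar Brownian bridge in disguise. We find the exact joint distribution of the number of e-foldings and the final axion valley.
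3. These solutions determine the distribution of the axion at Hubble exit, and hence of $n_s$.

To our knowledge these results are new. Using conserved quantities in the $\delta N$ formalism [13] goes back to [14]. The multi-field solutions of stochastic inflation [15] known to us use a symmetry to reduce the problem to one variable [16], although conformal maps were applied to boundary crossing probabilities in [17]. That long stochastic histories can hide additional fields was argued in [18]. The facts about Brownian motion that we need are classical [19, 20, 21].

Section 2 solves the field equations on the plateau, and Section 3 derives the perturbations. Section 4 obtains the plateau model from the string potential and states its accuracy. In Section 5 we compare with published numerical work and with observation. Section 6 concludes, and the probabilistic details are in Appendix A.

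## 2 Scalar Field Dynamics

### 2.1 The Plateau Equations

We set $M_p=1$ and consider complex fields $z_i=x_i+i\theta_i$ with action

$$S=\int d^4x\sqrt{-g}\Big[\frac R2-\frac12\sum_i\sigma_i\,\partial_\nu z_i\,\partial^\nu\bar z_i-\sum_iV_i\Big],\tag{2.1}$$

where, on the plateau,

$$V_i=U_i\Big[1+\sigma_i\,{\rm Re}\big(\mu_iz_i-c_ie^{-z_i}\big)\Big].\tag{2.2}$$

The constants $U_i,c_i,\sigma_i$ are positive, with $\sigma_i\ll1$. The slope $0\le\mu_i\ll1$ represents the loop correction. At the edge of the plateau $z_i$ falls into a minimum with $V_i=0$, where both of its components are heavy.

Until Section 3.3 we take one complex field. A prime denotes a derivative with respect to elapsed e-foldings. Up to relative corrections $O(\sigma)$ the Hubble rate is constant, and the slow-roll equation is

$$z'=-\mu-c\,e^{-\bar z}.\tag{2.3}$$

The slow-roll parameter $\epsilon$ is $O(\sigma)$, and the matrix $\eta$ has eigenvalues $\pm ce^{-x}$. Slow roll therefore holds while $ce^{-x}\ll1$. The valleys lie at $\theta\in2\pi\mathbb Z$, with ridges halfway between them.

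### 2.2 The Classical Solution

The harmonic conjugate of the potential,

$$\Psi={\rm Im}\,(\mu z-ce^{-z})=\mu\theta+ce^{-x}\sin\theta,\tag{2.4}$$

is conserved, because $\Psi'=-{\rm Im}\,|\mu+ce^{-z}|^2=0$. The imaginary part of (2.3) is thus the linear equation $\theta'=\mu\theta-\Psi$.

For $0<|\theta|<\pi$ the axion reaches zero in a finite time, and at that moment $x\to-\infty$ by (2.4). Let $N$ be the number of e-foldings remaining until then, and define

$$L(N)=\frac{1-e^{-\mu N}}{\mu},\qquad q(N)=\frac{\mu}{e^{\mu N}-1}.$$

These satisfy $qL=e^{-\mu N}$ and $1/L=q+\mu$, and they reduce to $N$ and $1/N$ at $\mu=0$. Integrating the linear equation and substituting in (2.4) gives

$$\theta=\Psi L(N),\qquad ce^{-x}\,\frac{\sin\theta}{\theta}=q(N).\tag{2.5}$$

Solving the second relation for $N$,

$$\boxed{\;N(x,\theta)=\frac1\mu\ln\Big(1+\frac\mu c\,e^x\frac{\theta}{\sin\theta}\Big)\;}\tag{2.6}$$

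This extends by continuity to $\theta=0$ and to $\mu=0$. A trajectory that starts at $\theta_0$ and lasts $\mathcal N$ e-foldings has, $N_*$ e-foldings before the end,

$$\theta_*=\theta_0\,L(N_*)/L(\mathcal N).\tag{2.7}$$

Slow roll fails during roughly the last e-folding. There $\theta=O(\Psi)$, with $\Psi=\theta_*/L(N_*)$ small. By the symmetry $\theta\to-\theta$, this stretch changes $N$ by a constant plus $O(\Psi^2)$, which does not affect the leading-order perturbations.

### 2.3 The Stochastic Solution

Now take $\mu=0$ and include quantum diffusion [15]. In each e-folding, $x$ and $\theta$ receive independent kicks of variance

$$\mathcal D=\frac{H^2}{4\pi^2\sigma}.$$

Let $t$ be $\mathcal D$ times the elapsed e-foldings, and let $\rho=ce^{-x}/\mathcal D$. The Langevin equation is

$$dz=-\rho\,e^{i\theta}dt+dW,\tag{2.8}$$

where $W$ is a standard planar Brownian motion and $\theta$ takes values on the whole real line.

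The variable $w=\rho e^{i\theta}=(c/\mathcal D)e^{-\bar z}$ is antiholomorphic in $z$, so its Itô correction vanishes:

$$dw=|w|^2dt-w\,d\bar W.$$

By Lévy's theorem [19], the last term is again a standard planar Brownian motion $B$ in the time $v$ defined by $dv=|w|^2dt$. Hence

$$w(v)=w_0+v+B(v).\tag{2.9}$$

Almost surely this path avoids the origin and $w(v)/v\to1$. It follows that $x\to-\infty$ at the finite time $t_f=\int_0^\infty dv/|w|^2$, and that $\theta\to2\pi\ell$ for some integer $\ell$. Inflation lasts $\mathcal N=t_f/\mathcal D$ e-foldings and ends in the valley $\ell$.

Next define, for $0\le u<1$,

$$Y(u)=(1-u)\,w\Big(\frac u{1-u}\Big)=(1-u)w_0+u+(1-u)B\Big(\frac u{1-u}\Big).\tag{2.10}$$

Each component of the last term is Gaussian, with covariance $u_1(1-u_2)$ for $u_1\le u_2$. So $Y$ is a Brownian bridge from $w_0$ to $1$ in unit time. Moreover $\arg Y=\theta$ and $dt=du/|Y|^2$.

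Write $\Delta_\ell=\theta_0-2\pi\ell$. The known properties of this bridge give (Appendix A) the joint probability density of $t_f$ and $\ell$:

$$\boxed{\;p(t_f,\ell)=\sqrt{\frac{2\pi}{t_f}}\;\Theta(\rho_0,t_f)\,\exp\Big(-\rho_0\cos\theta_0-\frac{\Delta_\ell^2}{2t_f}\Big)\;}\tag{2.11}$$

Here $\Theta$ is the Hartman–Watson function (A.1). Poisson summation over $\ell$ and (A.2) give the generating function

$$\big\langle e^{-s\mathcal N}\big\rangle=e^{-\rho_0\cos\theta_0}\sum_{m\in\mathbb Z}I_{\sqrt{m^2+2s/\mathcal D}}(\rho_0)\cos m\theta_0.\tag{2.12}$$

As a check, substitute $e^{-\rho\cos\theta}\psi$ in the backward equation of (2.8). The result is $(\partial_x^2+\partial_\theta^2-\rho^2)\psi=(2s/\mathcal D)\psi$, which each Bessel term solves. At $s=0$ the right side of (2.12) equals one.

For $|\theta_0|<\pi$, the probability of ending in the valley $\ell$ is

$$P_\ell=\delta_{\ell0}-\frac1\pi\int_0^\infty d\chi\;e^{-\rho_0(\cos\theta_0+\cosh\chi)}\sum_\pm\frac{\pi\pm\Delta_\ell}{(\pi\pm\Delta_\ell)^2+\chi^2}.\tag{2.13}$$

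Appendix A also shows that, given $\mathcal N$ and $\ell$, the axion is a one-dimensional Brownian bridge from $\theta_0$ to $2\pi\ell$, independent of the path of $x$. At $N_*<\mathcal N$ e-foldings before the end, $\theta_*-2\pi\ell$ is therefore exactly Gaussian, with

$$\text{mean}=\Delta_\ell\frac{N_*}{\mathcal N},\qquad\text{variance}=\mathcal DN_*\Big(1-\frac{N_*}{\mathcal N}\Big).\tag{2.14}$$

Averaging over $\ell$ at fixed $\mathcal N$ gives, for every starting point,

$$\big\langle(\theta_*-2\pi\ell)^2\big\rangle^{1/2}\le\frac{2\pi N_*}{\mathcal N}+\sqrt{\mathcal DN_*}.\tag{2.15}$$

Because (2.14) and (2.15) are conditional on $\mathcal N$, they are unchanged if histories are weighted by any function of $\mathcal N$, such as the volume factor $e^{3\mathcal N}$.

## 3 The Curvature and Isocurvature Perturbations

### 3.1 The Final Spectrum

We return to $\mu\ge0$. The final curvature perturbation is $\zeta=\delta N$ [13], where $\delta x$ and $\delta\theta$ are independent at Hubble exit and each has power $\mathcal D$. In Sections 3.1–3.3, $N$ and $\theta$ are evaluated at Hubble exit. Define

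$$h(\theta)=\frac1\theta-\cot\theta=\sum_{j\ge1}\frac{2\theta}{j^2\pi^2-\theta^2},\qquad h_\theta=1+h^2-\frac{2h}\theta.\tag{3.1}$$

Differentiating (2.6) gives

$$N_x=L,\quad N_\theta=Lh,\quad N_{xx}=qL^2,\quad N_{x\theta}=qL^2h,\quad N_{\theta\theta}=qL^2h^2+Lh_\theta.$$

The power spectrum is therefore

$$P_\zeta=\mathcal D\,L^2(1+h^2).\tag{3.2}$$

Along the trajectory $d\ln k=-dN$, and (2.5) gives $d\ln L/dN=d\ln|\theta|/dN=q$. Thus

$$1-n_s=2q\,[1+G(\theta)],\qquad G=\frac{\theta hh_\theta}{1+h^2}=\theta h-\frac{2h^2}{1+h^2}.\tag{3.3}$$

By (3.1), $1+h^2=\sum_mg_m\theta^m$ with $g_m\ge0$ and only even $m$. Then $2G$ is the mean of $m$ with weights $g_m\theta^m$, and $d(2G)/d\ln|\theta|$ is the variance of $m$, which is positive. So $G$ increases strictly with $|\theta|$, from $G\simeq\theta^2/9$ near the valley to infinity at the ridge. At fixed $N$ and $\mu$, a displaced axion always adds power and always reddens the spectrum.

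The local non-Gaussianity, $\frac65f_{NL}=N_aN_bN_{ab}/(N_aN_a)^2$, is

$$\frac65f_{NL}=q+(q+\mu)\frac{h^2h_\theta}{(1+h^2)^2}.\tag{3.4}$$

Since $0<h_\theta<1+h^2$, it obeys

$$q\le\tfrac65f_{NL}<2q+\mu.\tag{3.5}$$

### 3.2 The Transfer Functions

As in [3], let $\mathcal R$ and $\mathcal S$ be the field perturbations along and across the trajectory, divided by the speed $|z'|$. The transfer functions are defined by $\zeta=\mathcal R_*+T_{\mathcal{RS}}\mathcal S_*$ and $\mathcal S=T_{\mathcal{SS}}\mathcal S_*$.

From (2.3) and (2.5), the velocity is

$$x'=-1/L+q\theta h,\qquad\theta'=-q\theta.$$

Its scalar product with $\nabla N=L(1,h)$ is $-1$, as it must be. The cross product is the transfer function. For a suitable sign convention for $\mathcal S$,

$$T_{\mathcal{RS}}=e^{-\mu N}\theta\,(1+h^2)-h,\qquad P_\zeta=(1+T_{\mathcal{RS}}^2)\,P_{\mathcal R*}.\tag{3.6}$$

The gradient of $\Psi$ is normal to the trajectory and has length $|z'|$, so $\mathcal S=\pm\delta\Psi/|z'|^2$. Since $\delta\Psi$ is conserved,

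$$T_{\mathcal{SS}}=|z'_*|^2/|z'|^2.\tag{3.7}$$

Slow roll ends when $|z'|\sim1$. For $|z'_*|\simeq0.03$, which is typical of Section 5, $P_{\mathcal S}/P_\zeta$ has by then dropped to about $10^{-6}$ or less. Afterwards the mode is heavy, and we take $\zeta$ to be conserved.

### 3.3 Several Light Moduli

At any time, $V$ is the sum of the $U_i$ over the moduli still on the plateau. Each of these obeys

$$z_i'=-\frac{U_i}V\big(\mu_i+c_ie^{-\bar z_i}\big).$$

This is (2.3) with a clock that runs at the rate $U_i/V$. The rates add up to one at all times, so

$$N=\sum_iN_i(x_i,\theta_i),\tag{3.8}$$

where $N_i$ is (2.6) with parameters $\mu_i,c_i$. This is the familiar additivity for separable potentials [13, 14].

Each fall is followed by a short period of damped oscillation. We assume that Hubble exit and the successive falls are many e-foldings apart. The oscillations are then the same on neighbouring trajectories at leading order, and they add only a constant to (3.8).

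Let $P_i$ be (3.2) with $\mathcal D_i=H_*^2/4\pi^2\sigma_i$, and set $p_i=P_i/\sum_jP_j$ and $\omega_i=U_i/V_*$. The Hessian of (3.8) is block diagonal, $dN_i/dN=\omega_i$, and $P_{\mathcal R*}^{-1}=\sum_i|z_i'|^2/\mathcal D_i$. Therefore

$$\begin{aligned}P_\zeta&=\sum_iP_i,&1-n_s&=\sum_i2p_i\,\omega_i\,q_i\,[1+G(\theta_i)],\\ f_{NL}&=\sum_ip_i^2f_{NL}^{(i)},&\frac{P_\zeta}{P_{\mathcal R*}}&=\sum_i\frac{\omega_i^2}{p_i}\Big[1+\big(T^{(i)}_{\mathcal{RS}}\big)^2\Big].\end{aligned}\tag{3.9}$$

The quantities labelled $(i)$ are (3.4) and (3.6) evaluated at $N_i,\theta_i$. The last expression equals $1+T_{\mathcal{RS}}^2$ for the whole system. For any number of moduli and any axion angles, $n_s<1$ and $0<\frac65f_{NL}<\max_i(2q_i+\mu_i)$.

### 3.4 Beyond Perturbation Theory

For one modulus with $\mu=0$, equation (2.11) gives the complete distribution of $\mathcal N$, and hence of the curvature perturbation accumulated since the starting point. It becomes elementary when the noise is small.

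Define $\varphi$ by $\varphi/\sin\varphi=\rho t$, with $0\le\varphi<\pi$ if $\rho t\ge1$ and $\varphi$ imaginary otherwise. Proposition 1 of [22] states that, as $t\to0$ at fixed $\rho t$,

$$\Theta(\rho,t)=\frac1{2\pi t}\sqrt{\frac\varphi{h(\varphi)}}\;e^{\rho\cos\varphi+\varphi^2/2t}\,[1+O(t)].$$

For $|\theta_0|<\pi$ the valley $\ell=0$ dominates, and

$$p(\mathcal N)\simeq\sqrt{\frac{\varphi}{2\pi\mathcal D\mathcal N^3h(\varphi)}}\,\exp\Big\{-\frac1{\mathcal D}\Big[ce^{-x_0}(\cos\theta_0-\cos\varphi)+\frac{\theta_0^2-\varphi^2}{2\mathcal N}\Big]\Big\},\tag{3.10}$$

where $\varphi/\sin\varphi=ce^{-x_0}\mathcal N$. This holds also for fluctuations far larger than the width of the peak.

The exponent vanishes at $\varphi=|\theta_0|$, which is the classical value (2.6). Expanding about this point gives the squared width $\mathcal DN^3h(\theta_0)/\theta_0$. On the other hand, (3.1) implies $d(\theta^2h)/d\theta=\theta^2(1+h^2)$. Integrating (3.2) along $\theta\propto N$ then gives $\int P_\zeta\,dN=\mathcal DN^3h(\theta_0)/\theta_0$. The classical and stochastic solutions thus agree.

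## 4 The Kähler Moduli Potential

We take the volume $\mathcal V=\alpha(\tau_1^{3/2}-\sum_{i\ge2}\lambda_i\tau_i^{3/2})$ and the potential of [2, 3], with the axions restored [7] and the leading loop term included [10, 11]:

$$V=\sum_{i\ge2}\Big[\frac{8a_i^2A_i^2\sqrt{\tau_i}\,e^{-2a_i\tau_i}}{3\alpha\lambda_i\mathcal V}-\frac{4a_iA_iW_0\tau_ie^{-a_i\tau_i}\cos\theta_i}{\mathcal V^2}-\frac{\kappa_iW_0^2}{\mathcal V^3\sqrt{\tau_i}}\Big]+\frac{3\xi W_0^2}{4\mathcal V^3}+\frac\gamma{\mathcal V^2}.\tag{4.1}$$

Here $\theta_i$ is $a_i$ times the axion, measured from its minimum, and we take $\kappa_i\ge0$. The volume and at least one blow-up modulus are heavy, and we hold them at their minimum, as justified in [3, 4].

For a light modulus, drop the index and put $x=a\tau$. The kinetic coefficient and the height of the plateau are

$$\sigma(x)=\frac{3\alpha\lambda}{4\mathcal Va^{3/2}\sqrt x},\qquad U\simeq\frac{3\alpha\lambda W_0^2\,\tau_{\min}^{3/2}}{2\mathcal V^3}.$$

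Choose a reference point $\bar x$ on the trajectory, normally the point of Hubble exit, and define

$$\sigma=\sigma(\bar x),\qquad c=\frac{4AW_0\bar x}{\mathcal V^2\sigma U},\qquad\mu=\frac{\kappa W_0^2\sqrt a}{2\mathcal V^3\sigma U\bar x^{3/2}}\simeq\frac{4\kappa a^2\mathcal V}{9\alpha^2\lambda^2\tau_{\min}^{3/2}\bar x}.\tag{4.2}$$

On the plateau the first term of (4.1) is smaller than the second by a factor $O(\sigma ce^{-x})$, and can be dropped. The slow-roll equations are then

$$x'=-\frac{\bar x}x\,\mu-\sqrt{\frac x{\bar x}}\;\frac{x-1}{\bar x}\,ce^{-x}\cos\theta,\qquad\theta'=-\Big(\frac x{\bar x}\Big)^{3/2}ce^{-x}\sin\theta,\tag{4.3}$$

and the noise variance is $\mathcal D\sqrt{x/\bar x}$. As $\bar x\to\infty$ at fixed $x-\bar x$, $\mu$ and $ce^{-\bar x}$, these become (2.3) and (2.8). The exact statements of Section 2 refer to this limit.

Away from the ridge, most of the remaining e-foldings are spent at $|x-\bar x|\lesssim1+\mu N$. The relative corrections to $N$ and $P_\zeta$ are therefore $O((1+\mu N)/\bar x)$, and the correction to $n_s$ is of order $(q+\mu)/\bar x$. In the examples of [3], $\bar x\simeq30$. Together with second-order slow-roll effects, this leaves an uncertainty of a few times $10^{-3}$ in $n_s$. For histories so long that $x_0-x_*$ is comparable to $x_*$, the coefficients in (4.3) drift by powers of $x_0/x_*$, and (2.15) should be read as an order of magnitude for the full potential.

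Section 3.3 assumed that the fall of one modulus does not move the volume. Without loops this assumption can be removed. The rate of every modulus in (4.3) depends on the stage of inflation only through the common factor $1/(\mathcal VV)$. The argument for (3.8) then applies with $\mathcal VV$ in place of $V$. For a given order of falls, (3.9) holds with $\omega_i$ equal to the drop of $\mathcal VV$ at the $i$-th fall, divided by $(\mathcal VV)_*$.

## 5 Model Study

All numbers attributed to our formulas below are direct evaluations of the closed expressions. We consider one light complex modulus.

### 5.1 The Model Without Loops

At $\mu=0$, equations (3.3) and (3.5) give, for every trajectory that is in slow roll at Hubble exit,

$$n_s\le1-\frac2{N_*},\qquad\frac5{6N_*}\le f_{NL}<\frac5{3N_*}.\tag{5.1}$$

Equality holds only in the valley. No choice of the axion can raise $n_s$ above $0.967$ for $N_*\le60$.

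Vincent and Cline [9] integrated the two-field equations numerically, without the slow-roll approximation, and their Table 3 provides a test. Their trajectories A–D share one set of parameters. Fixing $c$ from A, equation (2.6) predicts $61$, $71$ and $76$ e-foldings for B, C and D. They find $62$, $72$ and $77$.

For the perturbations we use their $\mathcal N$ and $N_*=55$ in (2.7). The isocurvature share of the final power is $p_{\rm iso}=T_{\mathcal{RS}}^2/(1+T_{\mathcal{RS}}^2)$. We omit their trajectories E–G, which start at $ce^{-x}\gg1$.

| Trajectory | $\theta_0$ | $\mathcal N$ | $n_s$, (3.3) | $n_s$, [9] | $p_{\rm iso}$, (3.6) | $p_{\rm iso}$, [9] |
|---|---|---|---|---|---|---|
| A | $0$ | 86 | 0.964 | 0.965 | 0 | 0 |
| B | $\pi/2$ | 62 | 0.953 | 0.976 | 0.61 | 0.70 |
| C | $3\pi/4$ | 72 | 0.940 | 0.940 | 0.82 | 0.81 |
| D | $7\pi/8$ | 77 | 0.931 | 0.920 | 0.88 | 0.91 |
| Set 2 | $31\pi/32$ | 77 | 0.914 | 0.909 | 0.94 | 0.93 |
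| Set 3 | $31\pi/32$ | 69 | 0.877 | 0.849 | 0.98 | 0.97 |
| Set 4 | $31\pi/32$ | 73 | 0.900 | 0.891 | 0.96 | 0.93 |
| Set 4 | $7\pi/8$ | 94 | 0.947 | 0.946 | 0.73 | 0.73 |

Except for B, the values of $1-n_s$ agree within 20% and those of $p_{\rm iso}$ within about $0.03$, with no fitted parameter. The published tilt of B violates (5.1). It comes from a cubic fit at a scale that exits only seven e-foldings after a start from rest. We suspect a transient, but have not verified this.

Strongly curved trajectories require that inflation last not much longer than $N_*$. Take $N_*=50$ and $P_\zeta\simeq2.1\times10^{-9}$, so that $\sqrt{\mathcal DN_*}\simeq6.5\times10^{-6}$. For $\mathcal N\ge10^4$, (2.15) bounds the root mean square angle by $0.032$. By Chebyshev's inequality, the axion then changes $1-n_s$ by more than 1% with probability at most about 1%.

Histories from the diffusion regime $\rho_0\lesssim1$ typically last $\mathcal N\gtrsim1/\mathcal D\sim10^{12}$ e-foldings, and have angles of order $10^{-5}$. The final valley is then random, as (2.13) shows, but the observables take their single-field values.

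### 5.2 The Model With Loops

For $\mu>0$ the function $L$ saturates at $1/\mu$. However long inflation lasts, (2.7) gives

$$\theta_*=\theta_0\,\big(1-e^{-\mu N_*}\big)\qquad(\mu\mathcal N\gg1).\tag{5.2}$$

The loop term carries the field across a region where the axion has no potential, so the axion cannot relax. Setting it to its minimum is a tuning of the initial conditions.

The shift symmetry at large $x$ makes a uniform distribution of $\theta_0$ the natural choice. Then $\theta_*$ is uniform on $|\theta_*|<\theta_m=\pi(1-e^{-\mu N_*})$. All these trajectories are in slow roll, because $\sin\theta/\theta\ge1-|\theta|/\pi$ and (2.5) imply $ce^{-x}\le q+\mu$. Since $G$ is monotonic, the distribution of the tilt is given, for $0\le f\le1$, by

$${\rm Prob}\Big\{n_s\ge1-\frac{2\mu}{e^{\mu N_*}-1}\big[1+G(f\theta_m)\big]\Big\}=f.\tag{5.3}$$

For $N_*=50$ this gives the following values.

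| $\mu N_*$ | largest $n_s$ (valley) | median | smallest $n_s$ |
|---|---|---|---|
| $\to0$ | 0.960 | 0.960 | 0.960 |
| 0.5 | 0.969 | 0.968 | 0.962 |
| 1 | 0.977 | 0.974 | 0.955 |
| 1.5 | 0.983 | 0.979 | 0.940 |
| 2 | 0.987 | 0.984 | 0.922 |

The valley column is what a single-field treatment would give. At $\mu N_*=1$ the spread caused by the axion is about six times the observational error. About three quarters of the initial angles then lie within $2\sigma$ of the value in [12], and $f_{NL}<0.04$ for all of them.

By (4.2), with $a=2\pi$, $\alpha\lambda=1$, $\mathcal V=10^5$, $\tau_{\min}\simeq2$ and $\bar x=30$, this case corresponds to $\kappa\sim10^{-6}$. That is the size at which loops were estimated in [11] to begin to matter.

## 6 Conclusions

The light sector of Kähler moduli inflation can be solved with its axions included. Equations (3.6), (3.7) and (3.9) provide the transfer to late times that was left open in [3], for any number of light complex moduli. For one such modulus, (2.11) solves the stochastic problem raised in [7].

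The two solutions give different answers for the role of the axion. Without loops, the axion can only lower $n_s$, and long inflation removes its effect under any weighting by duration. With a small loop term the axion retains its initial angle up to the factor in (5.2), and the single-field prediction becomes the upper end of the distribution (5.3).

Our results are of leading order in slow roll and in $1/(a\tau)$, and the stochastic solution covers only one complex modulus without loops. The condition $\mu\ll1$ requires a suppressed loop coefficient, as the original model does. For the larger coefficients of loop blow-up inflation [11] the axion is again unrelaxed, but the field reaches the non-perturbative region outside slow roll. We have not solved that case.

## Appendix A. The Planar Brownian Bridge

We use two classical facts about a free planar Brownian motion $Y$ started at $\rho_0e^{i\theta_0}$, with clock $t(u)=\int_0^udu'/|Y|^2$.

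First, its continuous argument is $\theta_0+\beta(t(u))$, where $\beta$ is a real Brownian motion independent of $|Y|$ [19].

Second, given $|Y(1)|=1$, the time $t_f=t(1)$ has density $\Theta(\rho_0,t_f)/I_0(\rho_0)$ [20]. Here

$$\Theta(\rho,t)=\frac{\rho\,e^{\pi^2/2t}}{\sqrt{2\pi^3t}}\int_0^\infty e^{-\chi^2/2t-\rho\cosh\chi}\sinh\chi\,\sin\frac{\pi\chi}t\,d\chi,\tag{A.1}$$

and

$$\int_0^\infty e^{-\nu^2t/2}\,\Theta(\rho,t)\,dt=I_{|\nu|}(\rho).\tag{A.2}$$

**The joint law.** Given $|Y(1)|=1$, the time $t_f$ and the final continuous angle $\theta_f$ have joint density

$$\frac{\Theta(\rho_0,t_f)}{I_0(\rho_0)}\;\frac{e^{-(\theta_f-\theta_0)^2/2t_f}}{\sqrt{2\pi t_f}}.$$

The bridge (2.10) is obtained by conditioning further on $\theta_f\in2\pi\mathbb Z$. Since $Y(1)$ is Gaussian, the density of $\theta_f$ modulo $2\pi$ at zero is $e^{\rho_0\cos\theta_0}/2\pi I_0(\rho_0)$. Dividing by it gives (2.11).

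Now fix $\ell$ and the whole path $|Y|$. This determines $t_f$, and also the path of $x$, through $\rho=|Y|/(1-u)$. The only condition left on $\beta$ is $\beta(t_f)=-\Delta_\ell$. So $\theta$ is a Brownian bridge whose law depends on $|Y|$ only through $t_f$, which proves (2.14).

**The valley probabilities.** Insert $\sqrt{2\pi/t}\,e^{-\Delta^2/2t}=\int d\nu\,e^{i\nu\Delta-\nu^2t/2}$ in (2.11) and use (A.2):

$$P_\ell=2e^{-\rho_0\cos\theta_0}\int_0^\infty I_\nu(\rho_0)\cos(\nu\Delta_\ell)\,d\nu.$$

This is the winding distribution of [21]. Substitute

$$I_\nu(\rho)=\frac1\pi\int_0^\pi e^{\rho\cos\phi}\cos\nu\phi\,d\phi-\frac{\sin\pi\nu}\pi\int_0^\infty e^{-\rho\cosh\chi-\nu\chi}d\chi$$

and integrate over $\nu$ with a convergence factor. By Fourier inversion, the first term contributes $1$ to $P_\ell$ if $|\Delta_\ell|<\pi$, and $0$ if $|\Delta_\ell|>\pi$. The second is an elementary Laplace transform and gives the rest of (2.13).

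**The moment bound.** At fixed $t_f$, the valley $\ell$ has weight $e^{-\Delta_\ell^2/2t_f}$. Divide the valleys into two classes by the sign of $\Delta_\ell$. In each class $|\Delta_\ell|=d+2\pi j$, with $j\ge0$ and a fixed $d\in[0,2\pi]$, and the weight is proportional to $e^{-(2\pi j)^2/2t_f}\,e^{-2\pi jd/t_f}$.

The last factor decreases with $j$, so removing it cannot lower $\langle j^2\rangle$. Neither can extending the sum to all $j\in\mathbb Z$, which doubles the weight of the non-zero terms. By Poisson summation,

$$\langle(2\pi j)^2\rangle\le2t_f^2\frac{d}{dt_f}\ln\Big(\sqrt{t_f}\sum_{m\in\mathbb Z}e^{-m^2t_f/2}\Big)\le t_f.$$

Minkowski's inequality in each class then gives $\langle\Delta_\ell^2\rangle\le(2\pi+\sqrt{t_f})^2$. With $r=N_*/\mathcal N<1$ and $t_*=\mathcal DN_*=rt_f$, equation (2.14) yields

$$\langle(\theta_*-2\pi\ell)^2\rangle\le r^2(2\pi+\sqrt{t_f})^2+t_*(1-r)=4\pi^2r^2+4\pi r^{3/2}\sqrt{t_*}+t_*.$$

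The right side is at most $(2\pi r+\sqrt{t_*})^2$, which proves (2.15).

## References

1. V. Balasubramanian, P. Berglund, J. P. Conlon and F. Quevedo, hep-th/0502058.
2. J. P. Conlon and F. Quevedo, hep-th/0509012.
3. P. Berglund and G. Ren, "Multi-Field Inflation from String Theory," arXiv:0912.1397.
4. J. J. Blanco-Pillado, D. Buck, E. J. Copeland, M. Gomez-Reino and N. J. Nunes, arXiv:0906.3711.
5. P. Berglund and G. Ren, arXiv:1010.3261.
6. M. Kawasaki and K. Miyamoto, arXiv:1010.3095.
7. J. R. Bond, L. Kofman, S. Prokushkin and P. M. Vaudrevange, hep-th/0612197.
8. Z. Lalak, D. Langlois, S. Pokorski and K. Turzynski, arXiv:0704.0212.
9. A. C. Vincent and J. M. Cline, arXiv:0809.2982.
10. M. Cicoli, J. P. Conlon and F. Quevedo, arXiv:0708.1873; X. Gao, A. Hebecker, S. Schreyer and G. Venken, arXiv:2204.06009.
11. S. Bansal, L. Brunelli, M. Cicoli, A. Hebecker and R. Kuespert, arXiv:2403.04831; S. Bansal, arXiv:2604.07288.
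12. T. Louis et al. (ACT Collaboration), arXiv:2503.14452.
13. A. A. Starobinsky, JETP Lett. 42 (1985) 152; M. Sasaki and E. D. Stewart, astro-ph/9507001; D. H. Lyth and Y. Rodriguez, astro-ph/0504045.
14. J. García-Bellido and D. Wands, astro-ph/9511029; F. Vernizzi and D. Wands, astro-ph/0603799.
15. A. A. Starobinsky, Lect. Notes Phys. 246 (1986) 107; V. Vennin and A. A. Starobinsky, arXiv:1506.04732.
16. H. Assadullahi, H. Firouzjahi, M. Noorbala, V. Vennin and D. Wands, arXiv:1604.04502.
17. M. Noorbala and H. Firouzjahi, arXiv:1907.13149.
18. K. Tokeshi and V. Vennin, arXiv:2310.16649.
19. D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, Springer, Chapter V, §2.
20. M. Yor, Z. Wahrsch. verw. Gebiete 53 (1980) 71.
21. S. F. Edwards, Proc. Phys. Soc. 91 (1967) 513.
22. D. Pirjol, arXiv:2001.09579.
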